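\documentclass[11pt]{amsart}

\usepackage{fullpage, amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Generalizations of the Bessenrodt-Ono Inequality and a Conjecture of Gajdzica}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A17, 05A20, 11P81, 11P82}
\keywords{partitions, Bessenrodt-Ono inequality, Bateman-Erd\H{o}s theorem}

\begin{abstract}
Most inequalities for partition functions are proved one function at a time, often from an asymptotic formula. Here we study the number $p_A(n)$ of partitions of $n$ into parts from an arbitrary set $A$, with no assumption on the density or regularity of $A$.

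In 2016, Bessenrodt and Ono proved that the ordinary partition function satisfies $p(a)p(b)\geq p(a+b)$ for $a,b\geq 2$ with $a+b\geq 9$. In 2024, Gajdzica conjectured that the inequality $p_A(a)p_A(b)>p_A(a+b)$ holds in general once $a$ and $b$ are large.

We prove Gajdzica's conjecture for every set $A$ with $|A|\geq 2$ and $\gcd(A)=1$, with a threshold depending only on a subset of $A$ having at least three elements and greatest common divisor $1$. We show that the original range of Bessenrodt and Ono is valid for every set containing $1$, $2$ and $3$. We then extend the first result to multisets of polynomial growth, a condition which is best possible. Lastly, we obtain the sharp constant $\pi/\sqrt6$ in a bound conjectured by Bateman and Erd\H{o}s and proved by Bell, for infinite sets whose relevant differences are eventually positive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

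A partition $\la$ of $n$ is a way of writing $n=|\la|$ as an unordered sum of positive integers, which are the parts of $\la$. For a subset $A$ of $\N=\{1,2,3,\ldots\}$, let $p_A(n)$ be the number of partitions of $n$ with all parts in $A$, so that
\begin{equation}\label{eq:gf}
\sum_{n=0}^{\infty}p_A(n)q^n=\prod_{c\in A}\frac{1}{1-q^c}.
\end{equation}
Taking $A=\N$ gives the ordinary partition function $p(n)$. In 2016, Bessenrodt and Ono \cite{BO} used analytic estimates for $p(n)$ to show that $p(a)p(b)\geq p(a+b)$ whenever $a,b\geq 2$ and $a+b\geq 9$, with equality only for $\{a,b\}=\{2,7\}$. A year later, Alanazi, Gagola, and Munagi \cite{AGM} gave a combinatorial proof.

The inequality
\begin{equation}\label{eq:BO}
p_A(a)\,p_A(b)>p_A(a+b)
\end{equation}
has since been established for many particular sets and multisets $A$. These include the ones giving $k$-regular partitions, by Beckwith and Bessenrodt \cite{BB} and Heim and Neuhauser \cite{HN}, colored partitions, by Chern, Fu, and Tang \cite{CFT}, and plane partitions, by Heim, Neuhauser, and Tr\"oger \cite{HNT}.

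There are also results for general classes of sets. In 2022, Gajdzica \cite{G1} treated finite $A$. In 2023, Gajdzica, Heim, and Neuhauser \cite{GHN} treated arbitrary sets containing $1$, provided that every part comes in at least three colors (see also \cite{GHNZ}). Gajdzica, Miska, and Ulas \cite{GMU} gave criteria which apply when log-concavity or a sufficiently precise asymptotic estimate is available. In 2024, Gajdzica \cite{G2} reduced \eqref{eq:BO} to a finite verification for sets $\{1<a_2<a_3<\cdots\}$ in which $a_3\geq 2a_2$ and the elements from $a_3$ onward differ by at least $a_3$. He closed that paper by proposing that the inequality holds in general. Including the two hypotheses that are plainly necessary, his conjecture reads as follows.

\begin{conjecture}[Gajdzica {\cite[Section 6]{G2}}, 2024]\label{conj:G}
Let $A\subseteq\N$ with $|A|\geq 2$ and $\gcd(A)=1$. Then \eqref{eq:BO} holds for all sufficiently large $a$ and $b$.
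\end{conjecture}

Note that \eqref{eq:BO} fails when $p_A(b)=0$. It also fails when $p_A(b)=1$, since adjoining the partition of $b$ shows that $p_A(a+b)\geq p_A(a)$. We prove Conjecture \ref{conj:G} by showing that these are the only obstructions, apart from finitely many pairs.

\begin{theorem}\label{thm:main}
Let $A\subseteq\N$ with $|A|\geq 2$ and $\gcd(A)=1$. Then \eqref{eq:BO} holds for all but finitely many pairs $(a,b)$ with $p_A(a)\geq 2$ and $p_A(b)\geq 2$.
\end{theorem}

One might expect the size of the exceptional pairs to depend on all of $A$. In fact it is controlled by a few elements.

\begin{theorem}\label{thm:uniform}
Let $B\subseteq\N$ be a finite set with $\gcd(B)=1$ and $r=|B|\geq 3$. There are constants $C$ and $N$, depending only on $B$, such that the following hold for every set $A$ with $B\subseteq A\subseteq\N$.
\begin{enumerate}
\item If $a\geq b\geq N$, then $p_A(a+b)\leq C\,b^{-(r-2)/2}\,p_A(a)\,p_A(b)$.
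\item If $\max(a,b)\geq N$ and $p_A(a),p_A(b)\geq 2$, then \eqref{eq:BO} holds.
\end{enumerate}
\end{theorem}

\noindent Part (2) is false for every $B$ with two elements, as we show in Example \ref{ex:two}. For $B=\{1,2,3\}$ we find the exact uniform range, which turns out to be that of Bessenrodt and Ono.

\begin{theorem}\label{thm:123}
Let $\{1,2,3\}\subseteq A\subseteq\N$. Then for all $a,b\geq 2$ with $a+b\geq 9$,
\[
p_A(a)\,p_A(b)\geq p_A(a+b).
\]
Equality is possible only if $\{a,b\}=\{2,7\}$ or $a=b=5$.
\end{theorem}

\noindent The two cases of equality occur for $A=\N$ and $A=\N\setminus\{4,5\}$, respectively.

We next allow $A$ to be a multiset in which each integer has finite multiplicity. Copies of the same integer are treated as parts of different colors, so that \eqref{eq:gf} still holds. We count $|A|$ with multiplicity, and write $A(x)$ for the number of elements of $A$ that are at most $x$.

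\begin{theorem}\label{thm:multi}
Let $A$ be a multiset of positive integers with $|A|\geq 2$ and $\gcd(A)=1$, and suppose that $A(x)$ is bounded by a polynomial in $x$. Then the conclusion of Theorem \ref{thm:main} holds. If $A$ is infinite, then for each fixed $K\geq 1$ and all sufficiently large $a\geq b$,
\[
p_A(a+b)\leq b^{-K}p_A(a)\,p_A(b).
\]
\end{theorem}

\noindent Example \ref{ex:super} shows that the polynomial cannot be replaced by any faster growing function.

Our last result concerns shifts of bounded size. Let $\Delta^kp_A(n)$ be the coefficient of $q^n$ in $(1-q)^k$ times the series \eqref{eq:gf}. One says that $A$ has property $P_k$ if $|A|>k$ and the removal of any $k$ elements leaves greatest common divisor $1$. Equivalently, each prime fails to divide at least $k+1$ elements of $A$. In 1956, Bateman and Erd\H{o}s \cite{BE} proved that $\Delta^kp_A(n)$ is eventually positive exactly when the set $A$ has property $P_k$, and conjectured that then $\Delta^{k+1}p_A(n)/\Delta^kp_A(n)=O(n^{-1/2})$. Bell \cite{Bell1} proved this in 2001. When both differences are eventually positive, we show that the ordinary partition function is extremal among infinite sets.

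\begin{theorem}\label{thm:BE}
Let $k\geq 0$, and let $A\subseteq\N$ be an infinite set with property $P_{k+1}$. Then
\[
\limsup_{n\to\infty}\ \sqrt n\,\frac{\Delta^{k+1}p_A(n)}{\Delta^kp_A(n)}\leq\frac{\pi}{\sqrt6},
\]
and equality holds for $A=\N$.
\end{theorem}

The paper is arranged as follows. In Section \ref{sec:prelim}, we compare $p_A(n)$ with certain moments and prove the inequalities for them that we need. In Section \ref{sec:conj}, we prove Theorems \ref{thm:uniform} and \ref{thm:main}. In Section \ref{sec:123}, we prove Theorem \ref{thm:123} by an induction that runs over all sets at once. Theorem \ref{thm:multi} is proved in Section \ref{sec:multi}, and Theorem \ref{thm:BE} in Section \ref{sec:asymp}. Section \ref{sec:discussion} contains examples showing that our hypotheses are needed.

\section{Preliminaries}\label{sec:prelim}

Throughout this section $A$ is a multiset, $B$ is a finite submultiset with $r$ elements, $\Pi$ is the product of the elements of $B$, and $X=A\setminus B$. Except in Section \ref{sec:123}, the letters $\la,\mu,\tau$ denote partitions with parts in $X$, including the empty partition. For integers $s,n\geq 0$, define
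\[
M_s(n):=\sum_{|\la|\leq n}(n+1-|\la|)^s.
\]
These moments are weakly increasing in both $s$ and $n$. The empty partition and the Cauchy-Schwarz inequality give, respectively,
\begin{equation}\label{eq:basic}
M_s(n)\geq (n+1)^s,\qquad M_{s+1}(n)^2\leq M_s(n)M_{s+2}(n).
\end{equation}

Our first lemma says that the parts in $B$ behave, up to a constant factor, like $r$ colors of the part $1$. Separating finitely many parts in this way goes back to Bateman and Erd\H{o}s \cite{BE}.

\begin{lemma}\label{lem:compare}
Let $i\geq 0$, and suppose that $B$ has property $P_i$ and $r\geq i+2$. Then for $n\geq 0$,
\[
\Delta^ip_A(n)=\frac{M_{r-1-i}(n)}{(r-1-i)!\,\Pi}+O\big(M_{r-2-i}(n)\big),
\]
where the implied constant depends only on $B$.
\end{lemma}

\begin{proof}
The rational function $(1-q)^i\prod_{c\in B}(1-q^c)^{-1}$ has a pole at $q=1$ with leading term $\Pi^{-1}(1-q)^{-(r-i)}$. Its other poles are roots of unity, and by property $P_i$ they have order at most $r-i-1$. Hence partial fractions give, for all $j\geq 0$,
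\[
\Delta^ip_B(j)=\frac{(j+1)^{r-1-i}}{(r-1-i)!\,\Pi}+O\big((j+1)^{r-2-i}\big).
\]
Now substitute this in $\Delta^ip_A(n)=\sum_{|\la|\leq n}\Delta^ip_B(n-|\la|)$.
\end{proof}

Next we show that the moments grow rapidly with $s$. This is a uniform estimate of the type proved by Bell \cite{Bell1,Bell2}. We derive it from the classical double counting of parts used by Erd\H{o}s \cite{Erdos}.

\begin{lemma}\label{lem:moments}
For $s\geq 0$ and $n\geq 1$,
\begin{equation}\label{eq:count}
nM_s(n)\leq M_{s+1}(n)+\sum_{|\mu|\leq n}\ \sum_{\substack{d\in X,\ e\geq 1\\ de\leq n-|\mu|}}d\,(n+1-|\mu|-de)^s.
\end{equation}
Suppose further that $X(x)\leq Lx^{\gamma}$ for all $x\geq 1$, where $L,\gamma\in\N$, and set $\theta=(n/(L+1))^{1/(\gamma+1)}$. Then
\begin{equation}\label{eq:growth}
M_{s+1}(n)\geq\theta M_s(n)\quad\text{for }s\geq\gamma,\qquad M_s(n)\geq\theta^sM_0(n)\quad\text{for }s\geq\gamma+1.
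\end{equation}
\end{lemma}

\begin{proof}
Since $n\leq (n+1-|\la|)+|\la|$, we have
\[
nM_s(n)\leq M_{s+1}(n)+\sum_{|\la|\leq n}|\la|\,(n+1-|\la|)^s.
\]
The size $|\la|$ is the sum of $d$ over all pairs $(d,e)$ with $e\geq 1$ such that $d$ occurs at least $e$ times in $\la$. Letting $\mu$ be the result of deleting $e$ copies of $d$ from $\la$ gives \eqref{eq:count}.

Take $s=0$ in \eqref{eq:count}, and write $x=n-|\mu|$. The inner sum is
\[
\sum_{d\in X,\ d\leq x}d\lfloor x/d\rfloor\leq xX(x)\leq L(x+1)^{\gamma+1}.
\]
Thus $nM_0(n)\leq (L+1)M_{\gamma+1}(n)$, that is, $M_{\gamma+1}(n)\geq\theta^{\gamma+1}M_0(n)$. By \eqref{eq:basic}, the ratios $M_{s+1}(n)/M_s(n)$ are weakly increasing in $s$. Those with $0\leq s\leq\gamma$ have product at least $\theta^{\gamma+1}$, so every ratio with $s\geq\gamma$ is at least $\theta$. Both parts of \eqref{eq:growth} follow.
\end{proof}

\begin{corollary}\label{cor:ratio}
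Suppose that $A(x)\leq Lx^\gamma$ for all $x\geq 1$, where $L,\gamma\in\N$, and that $\gcd(B)=1$ and $r\geq\gamma+2$. Then as $n\to\infty$,
\[
\frac{p_A(n)}{M_{r-1}(n)}\longrightarrow\frac{1}{(r-1)!\,\Pi}\qquad\text{and}\qquad\frac{p_A(n+1)}{p_A(n)}\longrightarrow 1,
\]
uniformly in $A$ when $B$, $L$ and $\gamma$ are fixed.
\end{corollary}

\begin{proof}
By \eqref{eq:growth}, $M_{r-2}(n)/M_{r-1}(n)\to 0$ uniformly. The first limit is then Lemma \ref{lem:compare} with $i=0$. Since $(x+1)^{r-1}-x^{r-1}\leq (r-1)(x+1)^{r-2}$ for $x\geq 0$, we also have
\[
0\leq M_{r-1}(n+1)-M_{r-1}(n)\leq (r-1)M_{r-2}(n+1).
\]
So $M_{r-1}(n)/M_{r-1}(n+1)\to 1$ uniformly, which gives the second limit.
\end{proof}

Our last lemma comes from cutting a partition where its partial sums first exceed $a$, as was done by Alanazi, Gagola, and Munagi \cite{AGM} and by Gajdzica \cite{G2}. Let $w(c)$ be the multiplicity of $c$ in $X$.

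\begin{lemma}\label{lem:cut}
For $s,a,b\geq 0$,
\[
M_s(a+b)\leq\sum_{|\mu|\leq a}(a+b+1-|\mu|)^s+\sum_{|\mu|\leq a}\ \sum_{y=1}^{b}w(a-|\mu|+y)\,M_s(b-y).
\]
\end{lemma}

\begin{proof}
The first sum is the contribution to $M_s(a+b)$ of the partitions of size at most $a$. Suppose that $a<|\la|\leq a+b$, and list the parts of $\la$ in some fixed order. Let $\mu$ be the longest initial segment with $|\mu|\leq a$, let $c$ be the next part, and let $\tau$ consist of the remaining parts. Put $y=|\mu|+c-a$. Then $1\leq y\leq b$, $|\tau|\leq b-y$, and
\[
a+b+1-|\la|=(b-y)+1-|\tau|.
\]
The triple $(\mu,y,\tau)$ determines $\la$ except for the color of $c$, for which there are at most $w(a-|\mu|+y)$ choices. Summing over all triples gives the second sum.
\end{proof}

\section{A proof of Gajdzica's conjecture}\label{sec:conj}

In this section $A$ is a set, so that $w(c)\leq 1$ and we may take $L=\gamma=1$. We first show that a shift by $b$ costs only the first moment at $b$, whichever moment is being shifted.

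\begin{proposition}\label{prop:shift}
If $A$ is a set, $s\geq 1$, and $a\geq b\geq 0$, then
\[
M_s(a+b)\leq (1+2^s)\,M_s(a)\,M_1(b).
\]
\end{proposition}

\begin{proof}
Let $\delta_s(j)=(j+1)^s-j^s$. By telescoping,
\begin{equation}\label{eq:tele}
M_s(n)=\sum_{j=0}^{n}\delta_s(j)M_0(n-j).
\end{equation}
In particular $M_1(b)=\sum_{y=0}^bM_0(b-y)$. Since $M_0(b)\geq 1$, Lemma \ref{lem:cut} for the zeroth moment gives, for every $m\geq 0$,
\begin{equation}\label{eq:zero}
M_0(m+b)\leq M_0(m)\Big(1+\sum_{y=1}^bM_0(b-y)\Big)\leq M_0(m)M_1(b).
\end{equation}
Now take $n=a+b$ in \eqref{eq:tele}. By \eqref{eq:zero} with $m=a-j$, the terms with $j\leq a$ sum to at most $M_s(a)M_1(b)$. By \eqref{eq:basic}, the remaining terms sum to at most
\[
(a+b+1)^sM_0(b)\leq 2^s(a+1)^sM_1(b)\leq 2^sM_s(a)M_1(b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $a\geq b\geq 1$. Applying \eqref{eq:growth} for $s=1,\ldots,r-2$ gives
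\[
M_1(b)\leq (2/b)^{(r-2)/2}M_{r-1}(b).
\]
Thus by Proposition \ref{prop:shift},
\[
M_{r-1}(a+b)\leq (1+2^{r-1})(2/b)^{(r-2)/2}M_{r-1}(a)M_{r-1}(b).
\]
Since $r\geq 3$, Corollary \ref{cor:ratio} applies. It shows that $(r-1)!\,\Pi\,p_A(n)/M_{r-1}(n)$ lies between $\frac12$ and $2$ once $n$ exceeds a bound depending only on $B$. This proves (1).

By (1), there is an $N_1$ depending only on $B$ such that \eqref{eq:BO} holds for $a\geq b\geq N_1$. By Corollary \ref{cor:ratio}, there is an $N_2\geq N_1$ depending only on $B$ such that $0<p_A(n+1)\leq 2^{1/N_1}p_A(n)$ for $n\geq N_2$. If $a\geq N_2$, $b<N_1$, and $p_A(b)\geq 2$, then
\[
p_A(a+b)\leq 2^{b/N_1}p_A(a)<2p_A(a)\leq p_A(a)p_A(b).
\]
As \eqref{eq:BO} is symmetric in $a$ and $b$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $|A|\geq 3$, then $A$ has a finite subset $B$ with $\gcd(B)=1$ and $|B|\geq 3$, and Theorem \ref{thm:uniform} gives the result.

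It remains to consider $|A|=2$. For later use we treat any finite multiset $A$ with $\gcd(A)=1$ and $r\geq 2$ elements (compare \cite{G1}). Lemma \ref{lem:compare} with $B=A$ gives $p_A(n)\sim n^{r-1}/((r-1)!\,\Pi)$. Hence $p_A(n+1)/p_A(n)\to 1$, and for large $a\geq b$ we have $p_A(a+b)\leq 2^rp_A(a)<p_A(a)p_A(b)$. These are the two facts used in the last paragraph of the previous proof, so the same argument applies.
\end{proof}

\section{The Bessenrodt-Ono inequality for sets containing $1$, $2$ and $3$}\label{sec:123}

In this section we prove Theorem \ref{thm:123}. All sets $A$ are assumed to contain $\{1,2,3\}$, and we write $A_c=A\cap[1,c]$. Let $t(n)=p_{\{1,2,3\}}(n)$. It is classical that $t(n)$ is the nearest integer to $(n+3)^2/12$, and the values we need are
\[
\begin{array}{|c|ccccccccccccccccccc|}
\hline
n&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18\\
\hline
t(n)&1&1&2&3&4&5&7&8&10&12&14&16&19&21&24&27&30&33&37\\
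\hline
\end{array}
\]
Define
\begin{align*}
D_A(a,b)&:=p_A(a)p_A(b)-p_A(a+b),\\
G_A(a,b)&:=t(a)p_A(b)-t(a+b)-\sum_{j=0}^{b-1}p_A(j).
\end{align*}

\begin{lemma}\label{lem:rec}
Let $b\geq 2$.
\begin{enumerate}
\item For $a\geq 3$,
\begin{equation}\label{eq:rec}
D_A(a,b)\geq G_A(a,b)+\sum_{\substack{c\in A\\ 4\leq c<a}}D_{A_c}(a-c,b).
\end{equation}
\item For $c\geq 4$, we have $D_{A_c}(1,b)\geq -p_A(b-1)$.
\item $G_A(a,b)$ is a weakly increasing function of $a\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sorting partitions by their largest part gives
\[
p_A(n)=t(n)+\sum_{c\in A,\ 4\leq c\leq n}p_{A_c}(n-c).
\]
We use this to expand $p_A(a)$ and $p_A(a+b)$ in $D_A(a,b)$. The terms of $p_A(a+b)$ with $c>a$ sum to at most $\sum_{j<b}p_A(j)$. Each $c\in A$ with $4\leq c\leq a$ contributes
\[
p_{A_c}(a-c)p_A(b)-p_{A_c}(a-c+b)\geq D_{A_c}(a-c,b).
\]
Since $D_{A_c}(0,b)=0$, this proves (1).

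For (2), note that $-D_{A_c}(1,b)=p_{A_c}(b+1)-p_{A_c}(b)$ counts partitions of $b+1$ into parts from $A_c\setminus\{1\}$. As in Andrews \cite{Andrews}, we let the part $1$ absorb a difference in size: replace one copy of the smallest part $m$ by $m-2$ ones. The result is a partition of $b-1$ into parts from $A$. The number of ones determines $m$, so the map is injective.

For (3), let $\rho(n)=t(n)-t(n-1)$, which counts partitions of $n$ into twos and threes. We have $\rho(n)\geq 1$ for $n\geq 2$, and so $p_A(b)\geq t(b)\geq b$. At most one such partition of a given integer has no two, and at most one has no three. Thus $\rho(n+2)$ and $\rho(n+3)$ are both at most $\rho(n)+1$. As $b$ is a sum of at most $b/2$ twos and threes, for $n\geq 2$ we get
\[
\rho(n+b)\leq\rho(n)+b/2\leq b\rho(n).
\]
Therefore $G_A(a+1,b)-G_A(a,b)=\rho(a+1)p_A(b)-\rho(a+1+b)\geq 0$.
\end{proof}

To apply \eqref{eq:rec} we need to know how badly the inequality can fail for small pairs.

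\begin{lemma}\label{lem:small}
For $a\geq b\geq 2$ with $a+b\leq 8$, the following lower bounds hold for every $A\supseteq\{1,2,3\}$.
\[
\begin{array}{|c|ccccccccc|}
\hline
(a,b)&(2,2)&(3,2)&(4,2)&(5,2)&(6,2)&(3,3)&(4,3)&(5,3)&(4,4)\\
\hline
D_A(a,b)\geq&-1&-1&-1&-1&0&-2&0&-1&-1\\
\hline
\end{array}
\]
\end{lemma}

\begin{proof}
We have $p_A(n)=t(n)$ for $n\leq 3$, and $4\leq p_A(4)\leq 5$. This gives $D_A(2,2)\geq -1$. For the other eight pairs, in the order listed, $G_A(a,b)$ is at least
\[
-1,\ -1,\ 0,\ 2,\ -2,\ 0,\ 1,\ -1.
\]
The sum in \eqref{eq:rec} is empty when $a\leq 4$. By Lemma \ref{lem:rec}(2), it is at least $-1$ for $(5,2)$ and at least $-2$ for $(5,3)$. For $(6,2)$ it has at most two terms, each at least $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:123}]
We use induction on $a+b$, for all sets $A$ simultaneously. By symmetry assume $a\geq b$, so that $a\geq 5$. The sum in \eqref{eq:rec} has at most one term $D_{A_c}(x,b)$ for each $x$ with $1\leq x\leq a-4$. By induction this term is nonnegative if $x\geq 2$ and $x+b\geq 9$. The other terms are bounded below by Lemma \ref{lem:rec}(2) and Lemma \ref{lem:small}. We use Lemma \ref{lem:rec}(3) in each case to pass to larger $a$. We will also use that if $4\in A$, then $p_{A_4}(n)=3,5,6,9$ for $n=3,4,5,6$.

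\underline{Case I:} Let $b=2$. The terms with $x\leq 5$ are each at least $-1$, and the others are nonnegative. Since $G_A(9,2)=6$, we have $D_A(a,2)>0$ for $a\geq 9$. For $a=7$ and $a=8$, the term with $c=4$, if present, is $D_{A_4}(3,2)=0$ and $D_{A_4}(4,2)=1$, respectively. Hence
\[
D_A(7,2)\geq G_A(7,2)-2=0,\qquad D_A(8,2)\geq G_A(8,2)-3=1.
\]

\underline{Case II:} Let $b=3$. The terms with $x=1,2,3,5$ are at least $-2,-1,-2,-1$, and the others are nonnegative. So the sum is at least $-3$ for $a=6$, at least $-5$ for $a=7$, and at least $-6$ for $a\geq 8$. Since $G_A(a,3)=5,6,10$ for $a=6,7,8$, we have $D_A(a,3)>0$ for all $a\geq 6$.

\underline{Case III:} Let $b=4$. The terms with $x=1,2,4$ are at least $-3,-1,-1$, and the others are nonnegative. Since $G_A(6,4)\geq 7$, we have $D_A(a,4)>0$ for $a\geq 6$. Now let $a=5$. If $4\notin A$, then the sum is empty and $G_A(5,4)=1$. If $4\in A$, then the sum is $D_{A_4}(1,4)=-1$ and $G_A(5,4)=6$. In both cases $D_A(5,4)>0$.

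\underline{Case IV:} Let $b=5$. Let $\alpha=1$ if $4\in A$ and $\alpha=0$ otherwise, and define $\beta$ likewise for $5\in A$. Then $p_A(4)=4+\alpha$ and $p_A(5)=5+\alpha+\beta$, so
\[
G_A(5,5)=4\alpha+5\beta,\qquad G_A(6,5)=8+6\alpha+7\beta.
\]
The terms with $x=1,2,3$ are at least $-4-\alpha,-1,-1$, and the others are nonnegative. Thus $D_A(a,5)>0$ for $a\geq 6$. For $a=5$ the sum is empty if $\alpha=0$, and equals $D_{A_4}(1,5)=-3$ if $\alpha=1$. Hence $D_A(5,5)\geq\alpha+5\beta\geq 0$.

\underline{Case V:} Let $b\geq 6$. Only the term with $x=1$ can be negative, so it suffices to show that $G_A(b,b)>p_A(b-1)$. Write $p_A(n)=t(n)+v(n)$, where $v(n)$ counts the partitions having a part larger than $3$. Then $v(n)=0$ for $n\leq 3$, and adjoining a part $1$ shows that $v$ is weakly increasing. Therefore
\[
G_A(b,b)-p_A(b-1)\geq E(b)+\big(t(b)-(b-3)\big)v(b)\geq E(b),
\]
where
\[
E(b):=t(b)^2-t(2b)-t(b-1)-\sum_{j=0}^{b-1}t(j).
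\]
From the table, $E(b)=9,10,31,56$ for $b=6,7,8,9$. Suppose $b\geq 10$. Since $t$ is strictly increasing on $\N$ and $t(10)=14$, we have $t(b)\geq b+4$ and
\[
t(b-1)+\sum_{j=0}^{b-1}t(j)\leq 1+b\,(t(b)-1)<b\,t(b).
\]
Moreover,
\[
t(2b)\leq\frac{(2b+3)^2}{12}+\frac12\leq\frac{(2b+6)^2}{12}-2\leq 4t(b).
\]
Thus $E(b)>t(b)(t(b)-4-b)\geq 0$, which completes the induction. The inequality obtained was strict except for the pairs $(7,2)$ and $(5,5)$.
\end{proof}

\section{A generalization of Gajdzica's conjecture}\label{sec:multi}

In this section we prove Theorem \ref{thm:multi}. Proposition \ref{prop:shift} is no longer available, because the part that is cut may have many colors. We compensate by using a moment of high order.

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Finite multisets were treated in the proof of Theorem \ref{thm:main}, so let $A$ be infinite. Choose $L,\gamma\in\N$ with $A(x)\leq Lx^\gamma$ for $x\geq 1$. Given $K\geq 1$, choose a finite $B\subseteq A$ with $\gcd(B)=1$ and
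\[
s:=|B|-1\geq(\gamma+1)(\gamma+K+1).
\]
Let $a\geq b\geq 1$. Since $(x+b)^s\leq 2^s(x^s+b^s)$ for $x\geq 0$, and $b^s\leq M_s(b)$, the first sum in Lemma \ref{lem:cut} is at most $2^sM_s(a)+2^sM_0(a)M_s(b)$. For each $\mu$ we have
\[
\sum_{y=1}^bw(a-|\mu|+y)\leq A(a+b)\leq L(2a)^\gamma,
\]
so the second sum is at most $L(2a)^\gamma M_0(a)M_s(b)$. By \eqref{eq:basic} and \eqref{eq:growth},
\[
\frac{M_s(a+b)}{M_s(a)M_s(b)}\leq\frac{2^s}{b^s}+\big(2^s+L(2a)^\gamma\big)\left(\frac{L+1}{a}\right)^{s/(\gamma+1)}=O\big(b^{-K-1}\big),
\]
where the implied constant is independent of $a$ and $b$. Corollary \ref{cor:ratio} now gives $p_A(a+b)\leq b^{-K}p_A(a)p_A(b)$ for all sufficiently large $a\geq b$, and also $p_A(n+1)/p_A(n)\to 1$. The pairs with $b$ bounded and $p_A(b)\geq 2$ are then handled as in the last paragraph of the proof of Theorem \ref{thm:uniform}.
\end{proof}

\section{Asymptotic results}\label{sec:asymp}

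We now prove Theorem \ref{thm:BE} by comparing $X$ with the full set $\N$ in \eqref{eq:count}.

\begin{proof}[Proof of Theorem \ref{thm:BE}]
We first choose a finite $B\subseteq A$ with property $P_{k+1}$. Take any $k+2$ elements of $A$. For each of the finitely many primes dividing one of them, adjoin $k+2$ elements of $A$ not divisible by that prime. The resulting set has property $P_{k+1}$, and so does every larger set. As $A$ is infinite, we may take $s:=|B|-k-3\geq 1$ to be as large as we please.

By \eqref{eq:growth}, $M_i(n)=o(M_{i+1}(n))$ for each $i\geq 1$. So Lemma \ref{lem:compare} with $i=k$ and $i=k+1$ gives
\begin{equation}\label{eq:diffratio}
\frac{\Delta^{k+1}p_A(n)}{\Delta^kp_A(n)}\sim(s+2)\,\frac{M_{s+1}(n)}{M_{s+2}(n)}.
\end{equation}

Let $\sigma(j)$ be the sum of the divisors of $j$, and write $x=n-|\mu|$. Since $X$ is a set, the inner sum in \eqref{eq:count} is at most $\sum_{j=1}^x\sigma(j)(x+1-j)^s$. Partial summation from the elementary estimate $\sum_{j\leq x}\sigma(j)\sim\frac{\pi^2}{12}x^2$ shows that as $x\to\infty$,
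\[
\sum_{j=1}^x\sigma(j)(x+1-j)^s\sim\frac{\pi^2}{6}\cdot\frac{(x+1)^{s+2}}{(s+1)(s+2)}.
\]
Thus for each $\varepsilon>0$ there is a constant $C_\varepsilon$, independent of $n$, with
\[
nM_s(n)\leq M_{s+1}(n)+C_\varepsilon M_0(n)+\frac{\pi^2/6+\varepsilon}{(s+1)(s+2)}\,M_{s+2}(n).
\]
The first two terms on the right are $o(M_{s+2}(n))$. Together with \eqref{eq:basic}, this gives
\[
\limsup_{n\to\infty}\ n\left(\frac{M_{s+1}(n)}{M_{s+2}(n)}\right)^2\leq\limsup_{n\to\infty}\frac{nM_s(n)}{M_{s+2}(n)}\leq\frac{\pi^2}{6(s+1)(s+2)}.
\]
By \eqref{eq:diffratio}, the limit superior in the theorem is at most $\frac{\pi}{\sqrt6}\sqrt{\frac{s+2}{s+1}}$. Letting $s\to\infty$ proves the inequality.

Finally let $A=\N$, and call the limit superior $\kappa$. Since
\[
\frac{\Delta^kp(n-1)}{\Delta^kp(n)}=1-\frac{\Delta^{k+1}p(n)}{\Delta^kp(n)},
\]
we obtain $\log\Delta^kp(n)\leq(2\kappa+o(1))\sqrt n$. Summing $k$ times gives the same bound for $\log p(n)$. The Hardy-Ramanujan estimate $\log p(n)\sim\pi\sqrt{2n/3}$ (see \cite{Erdos}) then forces $\kappa\geq\pi/\sqrt6$.
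\end{proof}

\section{Discussion of the hypotheses}\label{sec:discussion}

We close with three examples. The first shows that the condition $r\geq 3$ in Theorem \ref{thm:uniform} is necessary.

\begin{example}\label{ex:two}
Let $B=\{k,\ell\}$ with $k<\ell$ coprime, and let $A=B\cup\{m,m+1,m+2,\ldots\}$. If $m$ is even and sufficiently large, then \eqref{eq:BO} fails for $a=b=m-1$.
\end{example}

\noindent Indeed, $p_A(m-1)=p_B(m-1)\sim m/(k\ell)$ as $m\to\infty$, while
\[
p_A(2m-2)=p_B(2m-2)+\sum_{j=0}^{m-2}p_B(j)\sim\frac{m^2}{2k\ell}.
\]
This suffices when $k\ell>2$. When $B=\{1,2\}$, we have exactly $p_A(m-1)^2=m^2/4$ and $p_A(2m-2)=m^2/4+m$.

The second example shows that the growth condition in Theorem \ref{thm:multi} is best possible.

\begin{example}\label{ex:super}
Let $f:\N\to\N$ be weakly increasing and not bounded by any polynomial. There is a multiset $A$ containing $1$, with $A(x)\leq f(x)$ for all $x\in\N$, such that for infinitely many $m$ the inequality \eqref{eq:BO} fails for all $a,b\geq 1$ with $a+b=m$.
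\end{example}

\noindent We build $A$ in stages, starting from $\{1\}$. If $r$ elements have been chosen, pick $m$ larger than all of them with $f(m)\geq r+m^{2r}$, and adjoin $m^{2r}$ copies of $m$. Later stages add only larger parts. So $p_A(a)\leq m^r$ for $a<m$, whereas $p_A(m)>m^{2r}$.

Bell's bound requires only property $P_k$. The last example shows that under this weaker hypothesis no absolute constant is possible in Theorem \ref{thm:BE}.

\begin{example}\label{ex:Pk}
For $m\geq 2$, the set $A=\{1\}\cup m\N$ has property $P_0$ but not $P_1$, and
\[
\limsup_{n\to\infty}\ \sqrt n\,\frac{\Delta p_A(n)}{p_A(n)}=\frac{\pi\sqrt m}{\sqrt6}.
\]
\end{example}

\noindent Here $\Delta p_A(n)=0$ unless $m$ divides $n$, while $\Delta p_A(mj)=p(j)$ and $p_A(mj)=\sum_{i\leq j}p(i)$. By the Hardy-Ramanujan asymptotic formula, the quotient of the last two quantities is asymptotic to $\pi/\sqrt{6j}$.

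\end{document}
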